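\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\gev}{\mathscr{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}{\langle\xi\rangle}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

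\title[Transversal ellipticity and global analytic hypoellipticity]{Transversal ellipticity and global analytic hypoellipticity of invariant operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group act analytically on a compact manifold. We determine the characteristic sets for which global hypoellipticity of an invariant differential operator forces global analytic hypoellipticity: they are exactly those containing no covector conormal to an orbit. Under this condition we characterize global hypoellipticity and global solvability in the smooth, Gevrey, analytic and certain quasianalytic classes. If a scalar operator $P$ violates it and $s\geq1$ is given, then every large power of $P^*P$ has an invariant hypoelliptic lower order perturbation that is not globally Gevrey hypoelliptic of order $s$.
\end{abstract}

\maketitle

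\section*{Introduction}

A linear differential operator $P$ on a compact manifold $M$ is globally hypoelliptic in a class of functions $\F$ if every distribution $u$ with $Pu\in\F$ belongs to $\F$. It is globally solvable in $\F$ if $Pu=f$ has a solution in $\F$ for every $f\in\F$ satisfying the natural compatibility conditions. These properties depend on the class, even when the coefficients are real-analytic. For instance, the periodic version of M\'etivier's operator is hypoelliptic on the two-dimensional torus, yet it has non-analytic global solutions with analytic data; see~\cite[Proposition~1]{BC}.

Symmetry often removes this discrepancy. Cordaro and Himonas~\cite{CH} proved global analytic hypoellipticity for a class of H\"ormander sums of squares on tori whose coefficients are independent of some of the variables. Christ~\cite{Ch} treated hypoelliptic operators that commute with a compact group and are elliptic across its orbits; see also~\cite{BRCCJ}. Results assuming only \emph{global} hypoellipticity were obtained on tori in~\cite{HP,Pe,AJ}. The work closest to ours is that of Ara\'ujo, Ferra and Ragognette~\cite{AFR}, on the product $T\times G$ of a compact manifold and a compact Lie group. Their Theorem~4.2 states that a globally hypoelliptic $G$-invariant operator $P$ is globally Gevrey hypoelliptic of every order $s\geq1$, provided it lies in their class~$\mathcal T$. This means that the operator induced on $T$ is elliptic and has the same order as $P$. Sufficient conditions for certain second order operators on tori outside that class were given later in~\cite{BC,BRC}.

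Here we allow an arbitrary analytic action of a compact Lie group, and we find the exact condition on the characteristic set under which such a theorem holds. It is \emph{transversal ellipticity}: no characteristic covector is conormal to an orbit. On $T\times G$ this gives back class~$\mathcal T$. Our main result, Theorem~\ref{thm:main}, says that for a scalar invariant operator $P$ and a fixed $s\geq1$ the following are equivalent:
\begin{enumerate}
\item $P$ is transversally elliptic;
\item every globally hypoelliptic invariant operator whose characteristic set lies in that of $P$ is globally hypoelliptic in all the ultradifferentiable classes of Section~\ref{sec:prelim}, including the analytic class;
\item for infinitely many $N$, every hypoelliptic invariant lower order perturbation of $(P^*P)^N$ is globally Gevrey hypoelliptic of order $s$.
\end{enumerate}
In particular, smooth global hypoellipticity implies the analytic one for \emph{all} invariant operators only when the action is transitive (Corollary~\ref{cor:transitive}). To our knowledge the necessity of (1) is new even for the trivial group. In that case it characterizes ellipticity, somewhat as M\'etivier's converse to the theorem of iterates does~\cite{Me}.

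For transversally elliptic operators, including overdetermined systems, we prove more than (2). Theorem~\ref{thm:criterion} gives a necessary and sufficient condition for global hypoellipticity in each class. It follows that the property descends from each class to the smaller ones, for example from Gevrey order $s'$ to any order $s<s'$. Quasianalytic classes are included, an extension suggested in~\cite{AFR}.

The two directions use different tools. For sufficiency (Sections~\ref{sec:class} and~\ref{sec:criterion}) we add a power of the Casimir operator to $P^*P$, a device from Atiyah's index theory~\cite{At}. The sum is elliptic and commutes with $P^*P$. This reduces the problem to the setting of Greenfield and Wallach~\cite{GW}, developed further in~\cite{Ar,KM,AM}. Necessity (Section~\ref{sec:necessity}) is the main part of the paper. We build a pencil of hypoelliptic operators whose associated unitary group carries a wave packet from frequency $\mu$ to frequency $K\mu$ in time $O(\mu^{1/q})$. If every operator in the pencil were Gevrey hypoelliptic of order $s<q$, Baire's theorem and a harmonic measure estimate would forbid this. The use of potential theory in a parameter to produce divergence is borrowed from small divisor problems~\cite{PM}.

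Finally, in Section~\ref{sec:solv} we characterize global solvability in every degree of a transversally elliptic complex. As a consequence, smooth solvability implies analytic and Gevrey solvability.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a compact connected real-analytic Riemannian manifold of dimension $n\geq1$, with Laplace--Beltrami operator $\Delta\geq0$. Vector bundles and their Hermitian metrics are real-analytic. An LPDO is a linear partial differential operator with real-analytic coefficients. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, and $P^*$ for the formal adjoint.

A \emph{reference operator} on a bundle $E$ is an elliptic, formally self-adjoint LPDO $A\geq I$ of order $\nu>0$, such as $I+\Delta$ on functions. It has an orthonormal basis of analytic eigensections $e_j$, with
\[
Ae_j=\mu_j^\nu e_j,\qquad \mu_j\geq1,\qquad \sum_j\mu_j^{-n-1}<\infty .
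\]
Put $u_j=\langle u,e_j\rangle$. Distributions correspond to sequences $(u_j)$ of polynomial growth in $\mu_j$, and smooth sections to rapidly decreasing ones. By a theorem of Seeley~\cite{Se}, $u$ is analytic if and only if $|u_j|\leq Ce^{-c\mu_j}$ for some $C,c>0$.

Let $\Pi_t$ be the orthogonal projection onto the closed span of the $e_j$ with $\mu_j\geq t$. For a positive nondecreasing function $w$ set
\[
\|u\|_w=\sup_{t\geq1}w(t)\|\Pi_tu\| .
\]
The norms with $w(t)=t^r$, $r>0$, define the topology of $\cinfty(E)$. A \emph{weight} is a nondecreasing function $\omega:[1,\infty)\to[1,\infty)$ such that
\[
\omega(2t)\leq C\omega(t),\qquad \omega(t)\leq Ct,\qquad \log t=o(\omega(t)).
\]
We let $\E^\omega(E)$ be the inductive limit, as $\eps\downarrow0$, of the Banach spaces $\{u:\|u\|_{e^{\eps\omega}}<\infty\}$.

From now on $\F$ denotes either $\cinfty$ or some $\E^\omega$. A sequence $(c_j)$ is \emph{$\F$-small} if $c_j=O(\mu_j^{-r})$ for every $r$ in the first case, and if $c_j=O(e^{-\eps\omega(\mu_j)})$ for some $\eps>0$ in the second. Since $\sum\mu_j^{-n-1}<\infty$, a distribution $u$ belongs to $\F(E)$ exactly when $(u_j)$ is $\F$-small.

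\begin{Lem}\label{lem:baire}
Let $X$ be a Banach space and $S:X\to L^2(E)$ a bounded linear map with range in $\E^\omega(E)$. Then there are $C,\eps>0$ such that $\|\Pi_tSx\|\leq Ce^{-\eps\omega(t)}\|x\|_X$ for all $x\in X$ and $t\geq1$.
\end{Lem}

\begin{proof}
The sets $\{x:\|Sx\|_{e^{\omega/l}}\leq l\}$, $l=1,2,\dots$, are closed, convex and symmetric, and they cover $X$. By Baire's theorem one of them is a neighborhood of the origin.
\end{proof}

\begin{Lem}\label{lem:series}
Let $E,F$ be bundles with reference operators, let $(e_j)$ be the eigenbasis on $E$, and let $S$ be an LPDO from $E$ to $F$. If $u\in\D'(E)$ and $(|u_j|\,\|Se_j\|)$ is $\F$-small, then $\sum_ju_jSe_j$ converges to $Su$ in $\F(F)$.
\end{Lem}

\begin{proof}
By Seeley's theorem the Hilbert space $X=\{v:\sum e^{2\mu_j}|v_j|^2<\infty\}$ consists of analytic sections, and $S(X)\subset\E^\omega(F)$ for $\omega(t)=t$. Lemma~\ref{lem:baire} gives $C>0$ and $c\in(0,1]$ with
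\[
\|\Pi_tSe_j\|\leq Ce^{\mu_j-ct}.
\]
Suppose that $w(t)=O(e^{ct/2})$. We use this bound for $t>4\mu_j/c$ and the trivial bound $\|Se_j\|$ for the other $t$, and get
\[
\|Se_j\|_w\leq w(4\mu_j/c)\,\|Se_j\|+C_we^{-\mu_j}.
\]
If $\F=\cinfty$, take $w=t^r$ with $r$ arbitrary. If $\F=\E^\omega$, take $w=e^{\eps\omega}$ with $\eps$ small, and recall that $\omega(4\mu_j/c)\leq C\omega(\mu_j)$. In both cases $\sum_j|u_j|\,\|Se_j\|_w<\infty$. The sum is $Su$, since the series converges to $Su$ in $\D'(F)$.
\end{proof}

Taking $S=I$ in this proof shows that $\E^\omega(E)$ and its topology do not depend on the reference operator. Since $\|Se_j\|$ grows at most polynomially, every LPDO preserves $\F$.

The weight $t^{1/s}$ gives the Gevrey class $\gev^s$, and $\gev^1$ is the analytic class. For functions see~\cite[Section~1]{AFR}; for sections, write $E$ as an analytic direct summand of a trivial bundle. The weight $t/(1+\log t)$ gives Denjoy's quasianalytic class. For the description of Denjoy--Carleman classes by eigenfunction expansions see~\cite{DR}.

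We call $P$ \emph{globally $\F$-hypoelliptic} if $u\in\D'$ and $Pu\in\F$ imply $u\in\F$. We omit $\F$ when $\F=\cinfty$.

\section{Transversally elliptic operators}\label{sec:class}

Let a compact Lie group $G$ act analytically on $M$ and on the bundles under consideration. After averaging, all metrics are invariant. An LPDO is \emph{invariant} if it commutes with the action on sections, and then its adjoint is invariant too. The invariant operators whose regularity we study are assumed to have positive order.

Choose a basis of the Lie algebra, orthonormal for an $\mathrm{Ad}$-invariant inner product, and let $X_i$ be the corresponding skew-adjoint first order operators on sections. The Casimir operator $\Delta_G=-\sum_iX_i^2$ commutes with every invariant LPDO. Its principal symbol is scalar and nonnegative, and it vanishes exactly on
\[
T_G^*M=\{(x,\xi)\in T^*M:\xi\text{ annihilates }T_x(G\cdot x)\}.
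\]

\begin{Def}
An invariant LPDO $P$ from $E$ to $F$ is \emph{transversally elliptic} if its principal symbol $p(x,\xi)$ is injective for all $(x,\xi)\in T_G^*M$ with $\xi\neq0$.
\end{Def}

For scalar operators this is the notion of~\cite{At}. It says that the characteristic set $\Char P\subset T^*M\setminus0$ does not meet $T_G^*M$.

\begin{Lem}\label{lem:basis}
If $P$ is transversally elliptic of order $m$, then $A=I+P^*P+\Delta_G^m$ is a reference operator of order $2m$. Its eigenbasis can be chosen so that
\begin{equation}\label{eq:joint}
P^*Pe_j=\sigma_j^2e_j,\qquad \Delta_Ge_j=\lambda_je_j,\qquad \sigma_j,\lambda_j\geq0,
\end{equation}
and then
\begin{equation}\label{eq:mu}
\mu_j^{2m}=1+\sigma_j^2+\lambda_j^m .
\end{equation}
\end{Lem}

\begin{proof}
The symbol $p^*p$ is nonnegative, and it is positive definite at the nonzero covectors where the symbol of $\Delta_G^m$ vanishes. Hence $A$ is elliptic. The commuting nonnegative operators $P^*P$ and $\Delta_G$ preserve the finite dimensional eigenspaces of $A$, and we diagonalize them simultaneously there.
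\end{proof}

\subsection{Examples}

\subsubsection{Products}
Let $M=T\times G$ with $\dim T\geq1$. A scalar invariant $P$ induces an operator $P_0$ on $T$, by acting on functions independent of the group variable. On $T_G^*M$ the principal symbol of $P$ equals that of $P_0$ if the two orders agree, and vanishes otherwise. So transversal ellipticity is the same as membership in class~$\mathcal T$~\cite[Definition~2.2]{AFR}.

\subsubsection{Principal bundles}\label{ex:horizontal}
Let $M$ be a principal $G$-bundle with an analytic connection, over an analytic Riemannian base. The horizontal Laplacian is transversally elliptic. Ceki\'c and Lefeuvre~\cite{CL} proved that it is globally hypoelliptic when $G$ is connected and semisimple and the holonomy group is dense. This includes flat connections, for which H\"ormander's condition fails everywhere.

\subsubsection{An operator outside the class}
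Ellipticity of $P_0$ alone gives no Gevrey regularity of any order. Let the circle act on $\TT^2$ by translation in $x$, and let
\[
P=(1-\partial_t^2)\circ(1+\sin t\,\partial_x),\qquad P_0=1-\partial_t^2 .
\]
The first factor is a bijection of $\D'$ and of $\cinfty$. The second multiplies the $k$-th Fourier coefficient in $x$ by $1+ik\sin t$, and the $l$-th derivative of the reciprocal of this function is $O((1+|k|)^l)$. Hence $P$ is globally hypoelliptic. Given $s\geq1$, put
\[
u=\sum_{k\geq2}\frac{e^{-k^{1/s}}e^{ikx}}{1+ik\sin t},\qquad\text{so that}\qquad Pu=\sum_{k\geq2}e^{-k^{1/s}}e^{ikx}\in\gev^s .
\]
By partial fractions in $e^{it}$, the Fourier coefficient of $u$ at $(j,k)$ has modulus
\[
\frac{e^{-k^{1/s}}r_k^{|j|}}{\sqrt{1+k^2}},\qquad r_k=\frac{\sqrt{1+k^2}-1}{k}\geq1-\frac1k .
\]
For $j=\lfloor k^{1+1/s}\rfloor$ this is at least $e^{-3k^{1/s}}/(2k)$. Thus $u\notin\gev^s$.

\section{From singular values to global regularity}\label{sec:criterion}

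\begin{Prop}\label{prop:coeff}
Let $P$ be an LPDO, and suppose that an eigenbasis of some reference operator satisfies $P^*Pe_j=\sigma_j^2e_j$ with $\sigma_j\geq0$. Then, for $u\in\D'$, we have $Pu\in\F$ if and only if $(\sigma_ju_j)$ is $\F$-small.
\end{Prop}

\begin{proof}
Since $\|Pe_j\|=\sigma_j$, sufficiency follows from Lemma~\ref{lem:series}. If $Pu\in\F$ then $P^*Pu\in\F$, so $(\sigma_j^2u_j)$ is $\F$-small. Now $\sigma_j|u_j|=|\sigma_j^2u_j|^{1/2}|u_j|^{1/2}$, and $(u_j)$ grows at most polynomially.
\end{proof}

Let $\kappa$ be a nonnegative function on a set of eigenvalues of $\Delta_G$. We say that $\kappa$ satisfies \emph{condition} $(D_\F)$ in the following cases:
\begin{itemize}
\item for $\F=\cinfty$, if there is $r>0$ such that $\kappa(\lambda)\geq(1+\lambda)^{-r}$ for all but finitely many $\lambda$;
\item for $\F=\E^\omega$, if for each $\eps>0$ we have $\kappa(\lambda)\geq e^{-\eps\omega(\sqrt{1+\lambda})}$ for all but finitely many $\lambda$.
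\end{itemize}

\begin{Lem}\label{lem:dich}
Assume~\eqref{eq:joint}, let $J$ be a set of indices for which~\eqref{eq:mu} holds, and put $\kappa_J(\lambda)=\min\{\sigma_j:j\in J,\ \lambda_j=\lambda\}$.
\begin{enumerate}
\item If $\kappa_J$ satisfies $(D_\F)$, then $\sigma_j>0$ for all but finitely many $j\in J$, and division by these $\sigma_j$ preserves $\F$-smallness.
\item Otherwise there is an infinite set $J'\subset J$ such that $(\sigma_j)_{j\in J'}$ is $\F$-small.
\end{enumerate}
\end{Lem}

\begin{proof}
For $j\in J$ with $\sigma_j\leq1$, identity~\eqref{eq:mu} shows that $\mu_j$ is comparable to $\sqrt{1+\lambda_j}$, and so are the values of $\omega$ at these two points. In particular each eigenvalue $\lambda$ occurs for only finitely many such $j$.

In case (1) it follows that, for all but finitely many $j\in J$, we have $\sigma_j\geq c\mu_j^{-2r}$, respectively $\sigma_j\geq e^{-\eps\omega(\mu_j)}$ with any prescribed $\eps>0$. This proves the claim.

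In case (2) choose distinct eigenvalues $\lambda^{(1)},\lambda^{(2)},\dots$ with $\kappa_J(\lambda^{(l)})<(1+\lambda^{(l)})^{-l}$, respectively with $\kappa_J(\lambda^{(l)})<e^{-\eps\omega(\sqrt{1+\lambda^{(l)}})}$ for one fixed $\eps>0$. Let $J'$ consist of one minimizing index for each of them.
\end{proof}

For a transversally elliptic $P$ define
\[
\kappa(\lambda)=\inf\{\|Pu\|:u\in\cinfty(E),\ \Delta_Gu=\lambda u,\ \|u\|=1\}.
\]

\begin{Thm}\label{thm:criterion}
A transversally elliptic LPDO is globally $\F$-hypoelliptic if and only if $\kappa$ satisfies $(D_\F)$.
\end{Thm}

\begin{proof}
In the basis of Lemma~\ref{lem:basis} we have $\kappa=\kappa_J$, where $J$ is the set of all indices. Suppose that $(D_\F)$ holds and $Pu\in\F$. Then $(u_j)$ is $\F$-small by Proposition~\ref{prop:coeff} and Lemma~\ref{lem:dich}(1). If $(D_\F)$ fails, take $J'$ from Lemma~\ref{lem:dich}(2). The distribution $u=\sum_{j\in J'}e_j$ is not in $L^2$, while $Pu\in\F$ by Proposition~\ref{prop:coeff}.
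\end{proof}

Comparing the conditions $(D_\F)$ gives the following.

\begin{Cor}\label{cor:descent}
Let $P$ be transversally elliptic.
\begin{enumerate}
\item If $P$ is globally hypoelliptic, then it is globally $\E^\omega$-hypoelliptic for every weight $\omega$.
\item If $P$ is globally $\E^\omega$-hypoelliptic and $\omega=O(\omega')$, then it is globally $\E^{\omega'}$-hypoelliptic. In particular, global $\gev^{s'}$-hypoellipticity implies global $\gev^s$-hypoellipticity for $1\leq s\leq s'$.
\end{enumerate}
\end{Cor}

For example, the horizontal Laplacians with dense holonomy in~\S\ref{ex:horizontal} are globally analytic hypoelliptic.

\begin{Rem}
For scalar operators and Gevrey classes, part (1) is also within reach of the commutator argument of~\cite{Ch,BRCCJ,AFR}. Let $Y$ be a real analytic vector field commuting with $P$, and let $Pu\in\gev^s$. Global hypoellipticity gives an estimate $\|v\|_{H^1}\leq C(\|Pv\|_{H^r}+\|v\|)$, and applying it to $v=Y^lu$ gives $\|Y^lu\|\leq C^{l+1}l!^s$ by induction. The Gevrey wave front set of $u$ then lies in $\Char Y$ as well as in $\Char P$. The joint eigenbasis is what provides the criterion, the other classes and the results of Section~\ref{sec:solv}.
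\end{Rem}

\section{Wave packets and the necessity of transversal ellipticity}\label{sec:necessity}

In this section operators are scalar. We put $\Lambda=(I+\Delta)^{1/2}$ and use $\Lambda^2$ as reference operator, so that $\Pi_\mu$ is the spectral projection of $\Lambda$ on $[\mu,\infty)$.

Let $P$ be an invariant LPDO of order $m\geq1$ that is not transversally elliptic. Choose $(x_0,\xi_0)\in T_G^*M$ with $|\xi_0|=1$ and $p(x_0,\xi_0)=0$. Take coordinates $x=(x',x'')$ centered at $x_0$ and orthonormal there, such that the orbit $O=G\cdot x_0$ has tangent space $\{x'=0\}$ at $x_0$. We arrange that $\xi_0=\mathrm dx_1$, where $x_1$ is the first component of $x'$.

\subsection{A pencil of hypoelliptic operators}

\begin{Lem}\label{lem:rho}
There is an invariant analytic function $\rho\geq0$ on $M$ with $\rho(x)=|x'|^2+O(|x|^3)$ near $x_0$.
\end{Lem}

\begin{proof}
Let $\rho_0$ be a smooth invariant function, positive off $O$ and equal to $\dist(\cdot,O)^2$ near $O$. It has the required expansion. Spectral truncations for $\Delta$ show that real invariant analytic functions are $\cinfty$-dense in the real invariant smooth ones. The two spaces therefore have the same finite dimensional space of $2$-jets at $x_0$.

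Correcting an approximation of $\rho_0$ by a small combination of finitely many fixed invariant analytic functions, we obtain an invariant analytic $\rho$, arbitrarily close to $\rho_0$ in $\mathscr C^2$, with the same $2$-jet at $x_0$. By invariance, $\rho-\rho_0$ and its differential vanish on $O$. Hence
\[
|\rho-\rho_0|\leq C\|\rho-\rho_0\|_{\mathscr C^2}\dist(\cdot,O)^2\leq\rho_0/2
\]
for a close enough approximation.
\end{proof}

Fix integers
\begin{equation}\label{eq:qN}
q\geq3,\qquad N\geq6q(q+1)+4,
\end{equation}
and put $k=\lfloor(mN-1)/2\rfloor$ and $d=2k-q+1$. Then $d>0$, $4k<2mN$ and
\begin{equation}\label{eq:gap}
2q\leq2mN-2d\leq2q+2 .
\end{equation}
Define the invariant, formally self-adjoint LPDOs
\[
A_0=(P^*P)^N+\Lambda^{2d},\qquad A_1=\Lambda^{2k}\rho^q\Lambda^{2k},\qquad H=A_0+A_1,
\]
\[
Q_z=zH+A_1-A_0=(z-1)A_0+(z+1)A_1,\qquad z>1 .
\]
Note that $Q_z/(z-1)$ differs from $(P^*P)^N$ by terms of lower order.

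\begin{Lem}\label{lem:hypo}
For every $z>1$ the operator $Q_z$ is hypoelliptic.
\end{Lem}

\begin{proof}
We work in a coordinate patch, with estimates locally uniform in $x$. Write $\jp^2=1+|\xi|^2$, using the Riemannian norm, and put
\[
\delta=1-\frac1q,\qquad \epsilon=\frac{2mN-2d}{N}<\frac1{3q},\qquad \tau=1-\epsilon-\delta>0 .
\]
For a positive function $W(x,\xi)$, let $S(W)$ consist of the symbols $a$ with
\[
|\partial_\xi^\alpha\partial_x^\beta a|\leq C_{\alpha\beta}W\jp^{-(1-\epsilon)|\alpha|+\delta|\beta|}\quad\text{for all }\alpha,\beta .
\]
Say that a differential operator has \emph{type} $(a,W)$ if $a\in S(W)$ and its full symbol lies in $a+S(W\jp^{-\tau})$. The composition formula for differential operators is a finite sum, and each pair $\partial_\xi,\partial_x$ in it gains $\jp^{-\tau}$. So a product of operators of types $(a,W)$ and $(a',W')$ has type $(aa',WW')$.

The operator $\Lambda^2$ has type $(\jp^2,\jp^2)$.

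The operator $P^*P$ has type $(|p|^2,W_0)$ with $W_0=|p|^2+\jp^{2m-\epsilon}$. Indeed, for $(\alpha,\beta)\neq0$,
\[
|\partial_\xi^\alpha\partial_x^\beta|p|^2|\leq CW_0\jp^{\epsilon-|\alpha|}\qquad\text{and}\qquad\epsilon\leq\epsilon|\alpha|+\delta|\beta|,
\]
while the lower order terms lie in $S(W_0\jp^{\epsilon-1})$.

Multiplication by $\rho$ has type $(\rho,W_1)$ with $W_1=\rho+\jp^{-2\delta}$. Indeed, $\rho\geq0$ gives $|\nabla\rho|\leq C\rho^{1/2}\leq CW_1\jp^\delta$, and the higher derivatives are $O(1)=O(W_1\jp^{2\delta})$.

Now $W_0^N$ is comparable to $|p|^{2N}+\jp^{2d}$, and $\jp^{4k}W_1^q$ is comparable to $\rho^q\jp^{4k}+\jp^{2d}$. Hence $Q_z$ has type $(W,W)$ with
\[
W=(z-1)(|p|^{2N}+\jp^{2d})+(z+1)\rho^q\jp^{4k}.
\]
For large $|\xi|$ its full symbol $a$ therefore satisfies
\[
|a|\geq c\jp^{2d},\qquad|\partial_\xi^\alpha\partial_x^\beta a|\leq C_{\alpha\beta}|a|\jp^{-(1-\epsilon)|\alpha|+\delta|\beta|}.
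\]
Since $0\leq\delta<1-\epsilon\leq1$, these are H\"ormander's sufficient conditions for hypoellipticity~\cite[Section~22.1]{Ho}.
\end{proof}

Let $\Hs\subset L^2(M)$ be the form domain of the Friedrichs extension of $H$, that is, the completion of $\cinfty(M)$ for $\langle v,w\rangle_H=\langle Hv,w\rangle$. Write $H^{-1}:L^2\to\Hs$ for the inverse of that extension. Since $H\geq\Lambda^{2d}$,
\begin{equation}\label{eq:dual}
|\langle w,g\rangle|\leq\|w\|_H\|\Lambda^{-d}g\|,\qquad\|H^{-1}g\|_H\leq\|\Lambda^{-d}g\|\qquad(w\in\Hs,\ g\in L^2).
\end{equation}
Because $-H\leq A_1-A_0\leq H$, the operator $B=H^{-1}(A_1-A_0)$ extends from $\cinfty(M)$ to a self-adjoint operator on $\Hs$ of norm at most $1$. Put
\[
R(z)=(z+B)^{-1}H^{-1},\qquad|z|>1 .
\]
This is a holomorphic family of bounded operators on $L^2$, of norm at most $(|z|-1)^{-1}$. For real $z>1$ we have $Q_zR(z)f=f$ in the sense of distributions.

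\subsection{Wave packets}

We next construct approximate solutions of $hD_tv=Bv$, where $D_t=-i\partial_t$, whose frequency grows with $t$.

\begin{Lem}\label{lem:packet}
Let $t_1>0$ and $\mu(t)=h^{-q}(1+t)^q$. For small $h>0$ there are functions $v=v_h\in\cinfty([0,t_1]\times M)$ with the following properties, uniformly in $t$ as $h\to0$:
\begin{enumerate}
\item $c\leq\|v(t)\|\leq C$ with $c>0$, and $\|Hv(t)\|=O(h^{-2qd})$;
\item the spectral components of $v(t)$ and $Hv(t)$ for $\Lambda$ outside $[\mu(t)/2,2\mu(t))$ are $O(h^\infty)$ in $L^2$;
\item $r=H\,hD_tv-(A_1-A_0)v$ satisfies $\|\Lambda^{-d}r(t)\|=O(h^{4/3-qd})$.
\end{enumerate}
\end{Lem}

\begin{proof}
\emph{Step 1: the phase.} Rescale by $x=h^{q-1}y$, and put $\gamma=1/(q-1)$ and $\mathbf e=(1,0,\dots,0)$. On $\{y'\neq0\}$ let
\[
\phi(y)=-\gamma^{-1}|y'|^{-\gamma},\qquad V=-(q-1)\frac{\nabla\phi}{|\nabla\phi|^2}=-(q-1)|y'|^\gamma(y',0).
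\]
Then $|\nabla\phi|=|y'|^{-q\gamma}$, so
\begin{equation}\label{eq:eikonal}
|y'|^{2q}|\nabla\phi|^{2q-2}=1 .
\end{equation}
The curve $y(t)=(1+t)^{1-q}\mathbf e$ is an integral curve of $V$, and $\nabla\phi(y(t))=(1+t)^q\mathbf e$.

Let $\W$ be the vector space of families
\[
w=c_he^{i\phi/h}b,\qquad c_h=(h^{q-1}h^{1/3})^{-n/2},
\]
where $b=b_h(t,y)$ is smooth, is supported in $|y-y(t)|\leq Ch^{1/3}$, and satisfies $|\partial_y^\alpha b|\leq C_\alpha h^{-|\alpha|/3}$ for all $\alpha$. For small $h$ these extend by zero to smooth functions on $M$, and they are bounded in $L^2(M)$.

\emph{Step 2: the action of operators on $\W$.} Write $\mathcal O(h^l)$ for $h^l$ times a polynomial in $hD_y$ whose coefficients, with all their derivatives, are bounded on compact sets uniformly in $h$. Since $hD_y$ acts on amplitudes as $\nabla\phi+hD_y$, such an operator maps $\W$ into $h^l\W$. We have $D_x=h^{-q}\,hD_y$ and $q-1\geq2$. So an LPDO $S$ of order $l$ with principal symbol $\varsigma$ satisfies
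\begin{equation}\label{eq:freeze}
h^{ql}S=\varsigma(x_0,hD_y)+\mathcal O(h^2).
\end{equation}
On the support of an amplitude, $\nabla\phi=(1+t)^q\mathbf e+O(h^{1/3})$. It follows that $h^{ql}S-\varsigma(x_0,(1+t)^q\xi_0)$ maps $\W$ into $h^{1/3}\W$. In particular
\begin{equation}\label{eq:small}
h^{2qm}P^*P\,\W\subset h^{1/3}\W,\qquad\big(h^{2q}\Lambda^2-(1+t)^{2q}\big)\W\subset h^{1/3}\W .
\end{equation}
Iterating the first inclusion and using~\eqref{eq:qN} and~\eqref{eq:gap}, we get
\begin{equation}\label{eq:negligible}
h^{2qd}(P^*P)^N\W\subset h^{N/3-2q(q+1)}\W\subset h^{4/3}\W .
\end{equation}

For $\mu\notin[\mu(t)/2,2\mu(t))$ we have $|h^{2q}\mu^2-(1+t)^{2q}|\geq3/4$. Iterating the second inclusion in~\eqref{eq:small} therefore shows that the spectral component of any $w\in\W$ outside this interval is $O(h^\infty)$. Consequently
\begin{equation}\label{eq:negative}
\|\Lambda^{-d}w\|=O(h^{qd}),\qquad w\in\W .
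\end{equation}

\emph{Step 3: the transport equation.} Lemma~\ref{lem:rho} gives $h^{2-2q}\rho=|y'|^2+\mathcal O(h^2)$. Together with~\eqref{eq:freeze} and $2d=4k-2q+2$, this yields
\[
h^{2qd}\Lambda^{2d}=|hD_y|^{2d}+\mathcal O(h^2),\qquad h^{2qd}A_1=|hD_y|^{2k}|y'|^{2q}|hD_y|^{2k}+\mathcal O(h^2).
\]
The semiclassical principal symbols of these operators are $a_0=|\eta|^{2d}$ and $a_1=|y'|^{2q}|\eta|^{2d+2q-2}$. By~\eqref{eq:eikonal}, at $\eta=\nabla\phi$ we have
\[
a_0=a_1=|\nabla\phi|^{2d},\qquad\nabla_\eta(a_1-a_0)=(2q-2)|\nabla\phi|^{2d-2}\nabla\phi=-2|\nabla\phi|^{2d}V .
\]
Leibniz's rule and~\eqref{eq:negligible} now give, for $w=c_he^{i\phi/h}b\in\W$,
\begin{align}
h^{2qd}Hw&\in2|\nabla\phi|^{2d}w+h^{2/3}\W,\label{eq:Hw}\\
h^{2qd}(A_1-A_0)w&\in2|\nabla\phi|^{2d}c_he^{i\phi/h}\,\frac hi\,(-V\cdot\nabla b+\psi b)+h^{4/3}\W .\label{eq:Aw}
\end{align}
Here $\psi$ is a smooth function on $\{y'\neq0\}$, independent of $h$ and $b$. Apart from the contribution of~\eqref{eq:negligible}, the terms omitted in~\eqref{eq:Aw} are bounded smooth multiples of $h^l\partial_y^\alpha b$ with $l\geq2$ and $|\alpha|\leq l$. These have size $h^{l-|\alpha|/3}\leq h^{4/3}$.

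Fix a nonzero $\chi\in\cinfty_c(\R^n)$ and solve
\[
\partial_tb+V\cdot\nabla b=\psi b,\qquad b(0,y)=\chi\big(h^{-1/3}(y-\mathbf e)\big).
\]
If $\Phi_t$ is the flow of $V$, the solution is given by $b(t,\Phi_ty)=b(0,y)\exp\int_0^t\psi(\Phi_{t'}y)\,\mathrm dt'$. Hence $v=c_he^{i\phi/h}b$ belongs to $\W$, its $L^2$ norm is bounded away from zero, and $hD_tv\in h^{2/3}\W$.

By~\eqref{eq:Hw} we have $h^{2qd}Hv\in\W$, so (1) and (2) follow from Step~2. Now apply~\eqref{eq:Hw} to $h^{-2/3}hD_tv$ and~\eqref{eq:Aw} to $v$. The main terms cancel by the transport equation, leaving $h^{2qd}r\in h^{4/3}\W$. Then~\eqref{eq:negative} gives (3).
\end{proof}

\subsection{Failure of Gevrey regularity}

\begin{Thm}\label{thm:failure}
Let $P$ be a scalar invariant LPDO that is not transversally elliptic. Let $q,N$ satisfy~\eqref{eq:qN}, and let $1\leq s_0<q$. Then, for all $z\in[3,4]$ outside a meager set, the invariant operator
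\[
\frac{Q_z}{z-1}=(P^*P)^N+\Lambda^{2d}+\frac{z+1}{z-1}\,\Lambda^{2k}\rho^q\Lambda^{2k}
\]
is hypoelliptic but is not globally $\gev^s$-hypoelliptic for any $s\in[1,s_0]$.
\end{Thm}

\begin{proof}
Hypoellipticity is Lemma~\ref{lem:hypo}. For $K=1,2,\dots$ consider the closed set
\[
Z_K=\big\{z\in[3,4]:\|\Pi_{K\mu}R(z)(I-\Pi_\mu)\|_{L^2\to L^2}\leq Ke^{-\mu^{1/s_0}}\text{ for all }\mu\geq1\big\}.
\]
Suppose that $Q_z$ is globally $\gev^s$-hypoelliptic for some $s\in[1,s_0]$. Then $R(z)$ maps the Hilbert space $\{f:e^{\Lambda^{1/s}}f\in L^2\}$ into $\gev^s$. By Lemma~\ref{lem:baire} there are $C,\eps>0$ with
\[
\|\Pi_{K\mu}R(z)(I-\Pi_\mu)\|_{L^2\to L^2}\leq C\exp\big(\mu^{1/s}-\eps(K\mu)^{1/s}\big).
\]
So $z\in Z_K$ as soon as $K\geq C$ and $\eps K^{1/s}\geq2$. It thus suffices to show that each $Z_K$ has empty interior.

Assume that $Z_K$ contains a closed interval $\mathcal I$ of positive length. Choose $t_1$ with $(1+t_1)^q\geq4K$, take $v$ from Lemma~\ref{lem:packet}, and put
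\[
\mu=2h^{-q},\qquad f=(I-\Pi_\mu)Hv(0),\qquad g=\Pi_{K\mu}v(t_1).
\]
Since $\mu=2\mu(0)$ and $K\mu\leq\mu(t_1)/2$, that lemma gives
\[
\|f-Hv(0)\|+\|g-v(t_1)\|=O(h^\infty),\qquad\|f\|\,\|g\|=O(h^{-2qd}),\qquad\|\Lambda^{-d}g\|=O(h^{qd}).
\]
We estimate the number
\[
\Theta_h=\langle e^{it_1B/h}H^{-1}f,g\rangle
\]
in two ways.

First, $hD_tv-Bv=H^{-1}r$, and $e^{itB/h}$ is unitary on $\Hs$. Duhamel's formula, \eqref{eq:dual} and Lemma~\ref{lem:packet}(3) give
\[
\|e^{it_1B/h}v(0)-v(t_1)\|_H\leq\frac{t_1}{h}\sup_t\|\Lambda^{-d}r(t)\|=O(h^{1/3-qd}).
\]
Moreover $\|H^{-1}f-v(0)\|_H=O(h^\infty)$. Pairing with $g$ and using~\eqref{eq:dual} again, we find
\begin{equation}\label{eq:lower}
\Theta_h=\|v(t_1)\|^2+O(h^{1/3}).
\end{equation}
So $\Theta_h$ stays away from zero as $h\to0$.

Second, the function $\Psi(z)=\langle R(z)f,g\rangle$ is holomorphic for $|z|>1$, and
\[
|\Psi|\leq Ch^{-2qd}\ \text{ on }\{3/2\leq|z|\leq5\},\qquad|\Psi|\leq Ch^{-2qd}e^{-\mu^{1/s_0}}\ \text{ on }\mathcal I .
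\]
Let $\theta>0$ be the minimum, over the circle $|z|=2$, of the harmonic measure of $\mathcal I$ in the domain $\{3/2<|z|<5\}\setminus\mathcal I$. It does not depend on $h$. The maximum principle for $\log|\Psi|$ gives $|\Psi|\leq Ch^{-2qd}e^{-\theta\mu^{1/s_0}}$ on that circle. Since the spectrum of $B$ lies in $[-1,1]$,
\[
|\Theta_h|=\bigg|\frac1{2\pi i}\oint_{|z|=2}e^{-it_1z/h}\Psi(z)\,\mathrm dz\bigg|\leq Ch^{-2qd}\exp\Big(\frac{2t_1}{h}-\theta h^{-q/s_0}\Big).
\]
This tends to zero because $q>s_0$, contradicting~\eqref{eq:lower}.
\end{proof}

Combining the two directions gives our main result.

\begin{Thm}\label{thm:main}
Let a compact Lie group $G$ act analytically on $M$. Let $P$ be a scalar invariant LPDO, and fix $s\in[1,\infty)$. The following are equivalent:
\begin{enumerate}
\item $P$ is transversally elliptic.
\item Every globally hypoelliptic scalar invariant LPDO $Q$ with $\Char Q\subset\Char P$ is globally $\E^\omega$-hypoelliptic for every weight $\omega$.
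\item For infinitely many $N$, every hypoelliptic invariant LPDO that differs from $(P^*P)^N$ by terms of lower order is globally $\gev^s$-hypoelliptic.
\end{enumerate}
\end{Thm}

\begin{proof}
Under (1) the operators in (2) are transversally elliptic, and Corollary~\ref{cor:descent} applies. The operators in (3) have the same characteristic set as $P$, so (2) implies (3). If (1) fails, apply Theorem~\ref{thm:failure} with $s_0=s$ and an integer $q>\max\{s,2\}$. It gives a counterexample to (3) for every $N\geq6q(q+1)+4$.
\end{proof}

\begin{Cor}\label{cor:transitive}
Global hypoellipticity implies global analytic hypoellipticity for all scalar invariant LPDOs on $M$ if and only if $G$ acts transitively.
\end{Cor}

\begin{proof}
If the action is transitive, then $T_G^*M$ is the zero section and Corollary~\ref{cor:descent} applies to every invariant operator. Otherwise every orbit has positive codimension, since $M$ is connected. Lemma~\ref{lem:rho} uses only the orbit, so it provides a function $\rho$, and $P=\rho\Lambda^2$ is not transversally elliptic. Apply Theorem~\ref{thm:failure}.
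\end{proof}

\begin{Rem}
Theorem~\ref{thm:main} concerns the family of operators with a given characteristic set, or with principal symbol $|p|^{2N}$. An individual operator may be globally analytic hypoelliptic without being transversally elliptic~\cite{BC,BRC}. Nor can $(P^*P)^N$ be replaced by $P$ in (3). For the trivial group, $\partial_t+i\sin^2t\,\partial_x$ on $\TT^2$ is not transversally elliptic, but all its zero order perturbations are analytic hypoelliptic~\cite{Tr}. We do not determine the least admissible $N$.
\end{Rem}

\section{An application to global solvability}\label{sec:solv}

We return to operators between bundles. Following~\cite{AFR}, we call $P$ \emph{globally $\F$-solvable} if $P:\F(E)\to\F(F)$ has closed range. By the Hahn--Banach theorem, this means that $Pu=f$ is solvable in $\F(E)$ whenever $f\in\F(F)$ is annihilated by the kernel of the transpose of $P$ in the dual space.

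To cover complexes we weaken the hypothesis on $P$. Let $P$ be invariant of order $m$. Assume that there is an invariant LPDO $P'$ with values in $E$, of order at most $m$, whose symbol $p'$ of order $m$ satisfies
\begin{equation}\label{eq:exact}
PP'=0,\qquad\ker p(x,\xi)=\ran p'(x,\xi)\quad\text{for }(x,\xi)\in T_G^*M,\ \xi\neq0 .
\end{equation}
Transversally elliptic operators correspond to $P'=0$. Condition~\eqref{eq:exact} also holds in every degree of the complex $\mathrm d_t+\sum_i\zeta_i\wedge\partial_{x_i}$ of a tube structure on $T\times\TT^l$, where the $\zeta_i$ are closed analytic complex $1$-forms on $T$. Indeed, on $T_G^*M$ its symbol is that of the de Rham complex of $T$.

By~\eqref{eq:exact}, the operator $I+P^*P+P'P'^*+\Delta_G^m$ is a reference operator. Its summands commute, because both products of $P^*P$ and $P'P'^*$ vanish. So it has an eigenbasis satisfying~\eqref{eq:joint}. Let $J=\{j:\sigma_j>0\}$. For $j\in J$ we have $P'^*e_j=\sigma_j^{-2}P'^*P^*Pe_j=0$, and hence~\eqref{eq:mu} holds. Put $\kappa_+=\kappa_J$. Thus $\kappa_+(\lambda)$ is the least nonzero singular value of $P$ on the $\lambda$-eigenspace of $\Delta_G$, and it is defined when $P$ does not vanish on that eigenspace.

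\begin{Thm}\label{thm:solv}
Under~\eqref{eq:exact} the following are equivalent:
\begin{enumerate}
\item $P$ is globally $\F$-solvable.
\item $\kappa_+$ satisfies $(D_\F)$.
\item If $u\in\D'(E)$ and $Pu\in\F(F)$, then $Pu=Pv$ for some $v\in\F(E)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Assume (2). Let $f\in\F(F)$ either lie in the closure of $P(\F(E))$ or be of the form $Pu$ with $u\in\D'(E)$. In both cases $f$ is orthogonal to every smooth solution of $P^*w=0$. Define
\[
v=\sum_{j\in J}\sigma_j^{-2}\langle P^*f,e_j\rangle e_j .
\]
By Lemma~\ref{lem:dich}(1), applied twice, $v\in\F(E)$. For $j\notin J$ we have $\langle P^*f,e_j\rangle=\langle f,Pe_j\rangle=0$. So $w=Pv-f$ satisfies $P^*w=0$. It is then orthogonal to both $Pv$ and $f$, and therefore vanishes. This proves (1) and (3).

If (2) fails, take $J'\subset J$ from Lemma~\ref{lem:dich}(2) and put $u=\sum_{j\in J'}e_j$. By Lemma~\ref{lem:series}, the series $Pu=\sum_{j\in J'}Pe_j$ converges in $\F(F)$, so $Pu$ lies in the closure of $P(\F(E))$. If $Pv=Pu$, applying $P^*$ gives $v_j=1$ for all $j\in J'$, so $v\notin L^2$. Hence (1) and (3) both fail.
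\end{proof}

For class~$\mathcal T$ and $\F=\gev^s$, the equivalence of (1) and (3) is due to~\cite[Theorem~5.6 and Proposition~5.7]{AFR}. Condition (2) allows us to compare different classes.

\begin{Cor}
Assume~\eqref{eq:exact}. If $P$ is globally $\cinfty$-solvable, then it is globally $\E^\omega$-solvable for every weight $\omega$, and in particular in the analytic class. If $P$ is globally $\E^\omega$-solvable and $\omega=O(\omega')$, then it is globally $\E^{\omega'}$-solvable.
\end{Cor}

\end{document}
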